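\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\st}{\mathsf t}
\newcommand{\sn}{\mathsf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title[A weight for the metaplectic polynomials]{Metaplectic representations of Hecke algebras and a weight function for the metaplectic polynomials}
\author{Claude}
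\date{Autonomous unpublished manuscript}

\begin{abstract}
Sahi, Stokman and Venkateswaran constructed a metaplectic representation of affine and double affine Hecke algebras. It explains the Chinta--Gunnells Weyl group action and gives rise to metaplectic analogues of the Macdonald polynomials.

In the first part of this paper we determine all coefficient functions for which their formulas define a representation.

In the second part we show, for all of these representations and all reduced root systems, that the metaplectic polynomials satisfy constant term orthogonality relations with an explicit matrix weight. The weight is an ordered product of Chinta--Gunnells scattering matrices over the positive affine roots, with one diagonal factor in the middle. The scalar case is the Macdonald--Cherednik constant term identity. For real parameters and small $q$, the symmetric metaplectic polynomials are orthogonal for a positive weight on the compact torus.
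\end{abstract}
\maketitle

\section{Introduction}

We prove two theorems about the metaplectic representation of Sahi, Stokman and Venkateswaran \cite{SSV1}. The first is the sharp form of their existence theorem: it gives conditions on the coefficients of the representation which are necessary as well as sufficient.

The second concerns the analogy with Macdonald's theory. Macdonald polynomials are orthogonal on a torus for an explicit weight, and the evaluation of the total mass of this weight was Macdonald's constant term conjecture, proved by Cherednik \cite{C2}. The metaplectic polynomials of \cite{SSV1} are defined as eigenfunctions, and to our knowledge no weight for them has been found. We construct the weight, prove the orthogonality relations, and evaluate its constant term.

\subsection{The metaplectic representation}

Let $R$ be a reduced irreducible root system. In the applications it is the rescaled system $\Phi^m$ attached to a metaplectic cover, and the exponents $y$ below run over the weight lattice of $\Phi$, so that $(y,\alpha^\vee)$ need not be an integer. The representation is given by multiplication operators and by
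\begin{equation}\label{intro}
T_jx^y=p_j(y)x^{s_jy}+(k_j-k_j^{-1})\,\frac{1-x^{-\lfloor(y,\alpha_j^\vee)\rfloor\alpha_j}}{1-x^{\alpha_j}}\,x^y .
\end{equation}
By \cite[Thm.~3.7]{SSV1}, these formulas define a representation of the affine Hecke algebra when the $p_j(y)$ are built from formal Gauss sums. Its localization is the Chinta--Gunnells action \cite{CG}. For the general linear group it extends to the double affine Hecke algebra \cite[Thm.~5.4]{SSV1}, and the joint eigenfunctions $E_y$ of the $Y$-operators are the metaplectic polynomials.

The closest later work is the sequel \cite{SSV2}. It treats all reduced root systems, allows an additional torus of parameters, and identifies the resulting quasi-polynomial representations with parabolically induced modules. It also proves orthogonality relations and norm formulas for the $E_y$, with respect to a form that is constructed algebraically. Stokman \cite{St} extended the representations to the nonreduced case. Saied \cite{Sa} gave an alcove walk formula, and Venkateswaran \cite{V} studied the limit $q\to\infty$. For the related vector-valued Macdonald polynomials, Dunkl \cite{D2} constructed a form algebraically, and in the Jack limit he obtained a matrix measure on the torus \cite{D1}.

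\subsection{Our results}

In Theorem \ref{rep} we show that \eqref{intro} defines a representation, of the affine or of the double affine Hecke algebra, if and only if three conditions hold. The functions $p_j$ must be periodic. They must satisfy a quadratic condition, which at points with $(y,\alpha_j^\vee)\in\Z$ reads $p_j(y)\in\{k_j,-k_j^{-1}\}$. Finally, the monomial operators $\st_jx^y=p_j(y)x^{s_jy}$ must satisfy the braid relations. We call such a family $p$ a \emph{multiplier}. In \cite{SSV1,SSV2} one has $p_j(y)=k_j$ at all integral points, whereas here the two values can be mixed.

Our main result is Theorem \ref{main}. For any multiplier, let $\bar E_y$ be the polynomial with inverted parameters. Then
\begin{equation}\label{introorth}
\CT\bigl(\bar E_{y'}(x^{-1})\cdot\Delta E_y(x)\bigr)=\delta_{y,y'}\,\cN_y,\qquad
\Delta=\bigl(\cdots\varrho^{(2)}\varrho^{(1)}\bigr)^{-1}N\,\bigl(\varrho^{(0)}\varrho^{(-1)}\cdots\bigr)^{-1}.
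\end{equation}
Here $\cN_y$ is an explicit finite product and $N$ is an explicit diagonal matrix. There is one factor $\varrho^{(n)}$ for each positive affine root $\beta_n$, namely
\[
\varrho^{(n)}x^y=\Bigl(1-(k_{\beta_n}-k_{\beta_n}^{-1})\,u_n(y)\,\frac{x^{\epsilon\beta_n}}{1-x^{\beta_n}}\Bigr)x^y,\qquad \epsilon=\lfloor(y,\beta_n^\vee)\rfloor+1-(y,\beta_n^\vee),
\]
where $u_n(y)$ is an explicit monomial in the values of $p$. In the polynomial representation these factors commute, and \eqref{introorth} becomes the orthogonality of the nonsymmetric Macdonald polynomials together with the constant term identity. Neither of these is used in the proof.

For small $q$ the constant term is an integral over a torus. In Theorem \ref{pos} we show that for real parameters with $0<k_\alpha<1$ and small $q>0$, the symmetric metaplectic polynomials are orthogonal for a positive weight on the compact torus. Some bound on $q$ is necessary, and we do not determine the best one. We do not treat the nonreduced case.

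The proof of \eqref{introorth} compares two descriptions of the Gram matrix of the monomials. The asymptotics of $\bar E_y$ for large $y$ show that it has a triangular factorization, and they give the diagonal part. The Hecke algebra action gives $q$-difference equations, which identify the triangular parts. The first step is modelled on Szeg\H{o}'s theory; see \cite{vD} for scalar weights on root systems. Products of $R$-matrices of the kind used here come from Cherednik's quantum affine Knizhnik--Zamolodchikov equations \cite{C1} (see also \cite{MS}), and the ordering of the roots is Beck's \cite{Be}.

\subsection{The structure of the paper}

Section \ref{s2} fixes notation. Section \ref{s3} contains the criterion for a representation. In Section \ref{s4} we construct the polynomials and their invariant pairing. This follows \cite{SSV2} and Cherednik's method of intertwiners, and we give the proofs because our multipliers are more general. The weight is obtained in Section \ref{s5}, and torus integrals and positivity are treated in Section \ref{s6}.

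\section{The double affine Hecke algebra}\label{s2}

The facts recalled in this section can be found in \cite{C3,M2}. Our conventions agree with \cite[\S1.2]{SSV2}, where $R$ appears as the coroot system.

\subsection{The root system}

Let $R$ be a reduced irreducible root system spanning a Euclidean space $E$, with short roots of squared length $2$. Fix simple roots $\alpha_1,\dots,\alpha_r$. Write $R^+$ for the positive roots, $\theta$ for the highest short root, $Q\subseteq P$ for the root and weight lattices, $W_0$ for the Weyl group and $w_0$ for its longest element. Put
\[
C:=\R_{\ge0}\alpha_1+\dots+\R_{\ge0}\alpha_r .
\]
Extend the scalar product to $E\oplus\R\delta$ by making $\delta$ orthogonal to everything. The affine roots are $a=\alpha+n\delta_\alpha$ with $\alpha\in R$, $n\in\Z$ and $\delta_\alpha:=\frac12(\alpha,\alpha)\delta$. We write $\dot a:=\alpha$ and $a^\vee:=2a/(a,a)$. The additional simple root is $\alpha_0:=\delta-\theta$.

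The affine Weyl group $W=\langle s_0,\dots,s_r\rangle=W_0\ltimes\tau(Q)$ acts linearly on $E\oplus\R\delta$ by
\[
s_a\beta=\beta-(\beta,a^\vee)a,\qquad\tau(\mu)\beta=\beta-(\mu,\beta)\delta .
\]
It also acts on $E$, by $\tau(\mu)v\cdot y=\mu+vy$ for $v\in W_0$. Regard $\beta=\mu+n\delta$ as the function $\beta(y)=(\mu,y)+n$ on $E$. Then $(w\beta)(w\cdot y)=\beta(y)$.

Let $\Pi(w):=\{a>0\mid wa<0\}$. For dominant $\nu\in Q$,
\begin{equation}\label{Pi}
\begin{split}
\Pi(\tau(\nu))&=\{\alpha+n\delta_\alpha\mid\alpha\in R^+,\ 0\le n<(\nu,\alpha^\vee)\},\\
\Pi(\tau(-\nu))&=\{-\alpha+n\delta_\alpha\mid\alpha\in R^+,\ 1\le n\le(\nu,\alpha^\vee)\}.
\end{split}
\end{equation}
The orbit $W\cdot y$ contains exactly one point $c$ of the closed alcove
\[
A:=\{c\in E\mid 0\le(c,\alpha^\vee)\le1\ \ \forall\alpha\in R^+\}.
\]
Let $w_y$ be the shortest element with $w_y\cdot c=y$. Then
\begin{equation}\label{wy}
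-w_y\Pi(w_y)=\{a>0\mid a(y)<0\},
\end{equation}
so $a(c)>0$ for all $a\in\Pi(w_y)$. If $\alpha_j(y)>0$, then $w_{s_j\cdot y}=s_jw_y>w_y$. If $\alpha_j(y)=0$, then $s_jw_y=w_ys_i>w_y$ for some $i$ with $\alpha_i(c)=0$. We write $y'\le y$ if $y'\in W\cdot y$ and $w_{y'}\le w_y$ in the Bruhat order.

\begin{lem}\label{hull}
If $c\in A$ and $w'\le w$, then $w'\cdot c$ lies in the convex hull of $W_0(w\cdot c)$. In particular, if $y$ is antidominant and $y'\le y$, then $y'\in y+C$.
\end{lem}

\begin{proof}
We may assume that $w'=s_aw<w$ with $a=\alpha+n\delta_\alpha>0$. Put $y=w\cdot c$. Then $a(y)\le0$ and $n\ge0$, so $s_a\cdot y=y-((y,\alpha^\vee)+n)\alpha$ lies between $y$ and $s_\alpha y$.
\end{proof}

\subsection{The Hecke algebras}

Fix a finite union $L\subset\mathbb QR$ of orbits $W\cdot c$, for instance a $W_0$-stable lattice containing $Q$. Then $L/Q$ is finite. Choose $e\ge1$ with $(L,Q)\subseteq\frac1e\Z$. Let $\F$ be a field of characteristic zero and $q$ an indeterminate, and put
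\[
\K:=\F(q^{1/e}),\qquad\cO:=\F[[q^{1/e}]],\qquad M:=\bigoplus_{y\in L}\K x^y .
\]
We write $x^{y+n\delta}:=q^nx^y$ and $q_\alpha:=x^{\delta_\alpha}$.

Let $k:R\to\F^\times$ be $W_0$-invariant. Set $k_a:=k_{\dot a}$ and
\[
h_a:=k_a-k_a^{-1},\qquad b_a(z):=\frac{h_a}{1-z},\qquad \sn_a(z):=\frac{(1-k_a^2z)(1-k_a^{-2}z)}{(1-z)^2}.
\]
A subscript $j$ stands for $\alpha_j$. Note that
\begin{equation}\label{bn}
b_a(z)+b_a(z^{-1})=h_a,\qquad 1+b_a(z)b_a(z^{-1})=\sn_a(z)=\sn_a(z^{-1}).
\end{equation}

\begin{defi}
Let $I\subseteq\{0,\dots,r\}$ and let $X$ be a lattice with $Q\subseteq X\subseteq P$. The $\K$-algebra $\HH_{I,X}$ is generated by $\K[X]$ and $T_j$ $(j\in I)$, subject to the braid relations, the quadratic relations $T_j^2=h_jT_j+1$, and the cross relations
\begin{equation}\label{cross}
T_jx^\mu-x^{s_j\mu}T_j=b_j(x^{\alpha_j})(x^\mu-x^{s_j\mu})\qquad(\mu\in X).
\end{equation}
\end{defi}

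By the PBW theorem, $\HH_{I,X}=\K[X]\otimes H_I$, where $H_I$ is the Hecke algebra of $\langle s_j\mid j\in I\rangle$. For $I=\{1,\dots,r\}$ and $X=P$ we get the extended affine Hecke algebra. The double affine Hecke algebra is $\HH:=\HH_{\{0,\dots,r\},Q}$.

In $\HH$ there are commuting elements $Y^\mu$ ($\mu\in Q$), multiplicative in $\mu$, with $Y^\nu=T_{\tau(\nu)}$ for dominant $\nu$. One has $Y^\theta=T_0T_{s_\theta}$. Cherednik's duality theorem states that $\HH$ has a $\K$-linear anti-involution $\phi$ with $\phi(x^\mu)=Y^{-\mu}$ and $\phi(T_i)=T_i$ for $i\ge1$. The elements $T_j^\vee:=\phi(T_j)$ satisfy the quadratic and braid relations, so $T_w^\vee$ is defined for $w\in W$ by reduced words. Explicitly, $T_i^\vee=T_i$ for $i\ge1$ and $T_0^\vee=T_{s_\theta}^{-1}x^{-\theta}$.

The next lemma is well known; see \cite{Go}.

\begin{lem}\label{bern}
Let $w=\tau(\mu)v$ with $v\in W_0$. Then $x^\mu T_v\in T_w^\vee+\sum_{w'<w}\F T^\vee_{w'}$. If $\mu$ is antidominant, then $x^\mu T_v=T_w^\vee$.
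\end{lem}

\begin{proof}
For antidominant $\mu$ we have $x^\mu=T^\vee_{\tau(\mu)}$ and $\ell(w)=\ell(\tau(\mu))+\ell(v)$. In general choose $\nu\in Q$ with $\nu$ and $\mu+\nu$ antidominant. Then $x^\mu T_v=(T^\vee_{\tau(\nu)})^{-1}T^\vee_{\tau(\nu)w}$. Since $T^\vee_{us_j}=T^\vee_u(T^\vee_j)^{\pm1}$, this is a product of factors $(T_j^\vee)^{\pm1}$ along a reduced word for $w$. Now use $(T_j^\vee)^{-1}=T_j^\vee-h_j$.
\end{proof}

A \emph{weight} is a character $\xi:Q+\Z\delta\to\K^\times$ with $\xi^\delta=q$, and $(w\xi)^\beta:=\xi^{w^{-1}\beta}$. A vector $f$ in an $\HH$-module has weight $\xi$ if $Y^\mu f=\xi^{-\mu}f$ for all $\mu\in Q$. Applying $\phi$ to \eqref{cross} gives two facts about such a vector. First, $\K f+\K T_j^\vee f$ is stable under the $Y^\mu$, and its generalized weights are among $\xi$ and $s_j\xi$. Second, if $\xi^{\alpha_j}\ne1$, then
\begin{equation}\label{intertw}
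\bigl(T_j^\vee-b_j(\xi^{\alpha_j})\bigr)f\quad\text{has weight }s_j\xi .
\end{equation}

\section{Metaplectic representations}\label{s3}

\subsection{Multipliers}

Fix $I$ and $X$ with $L+X\subseteq L$. For arbitrary functions $p_j:L\to\F$ ($j\in I$), define linear operators on $M$ by
\[
\st_jx^y:=p_j(y)x^{s_jy},\qquad\nabla_jx^y:=\frac{1-x^{-\lfloor(y,\alpha_j^\vee)\rfloor\alpha_j}}{1-x^{\alpha_j}}\,x^y .
\]

\begin{thm}\label{rep}
The operators $T_j:=\st_j+h_j\nabla_j$ $(j\in I)$ and the multiplications by $x^\mu$ $(\mu\in X)$ define a representation of $\HH_{I,X}$ on $M$ if and only if the following conditions hold for all $j\in I$ and $y\in L$.
\begin{enumerate}
\item[\textbf{a.}] $p_j(y+\mu)=p_j(y)$ for all $\mu\in X$.
\item[\textbf{b.}] $p_j(y)p_j(s_j\cdot y)=1$ if $(y,\alpha_j^\vee)\notin\Z$, and $p_j(y)\in\{k_j,-k_j^{-1}\}$ if $(y,\alpha_j^\vee)\in\Z$.
\item[\textbf{c.}] The operators $\st_j$ satisfy the braid relations.
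\end{enumerate}
\end{thm}

We call $p=(p_j)$ a \emph{multiplier} if it satisfies \textbf{a}--\textbf{c}, and we then define $\st_w$ by reduced words.

\begin{rema}\label{ex}
\textbf{(i)} Suppose that $p_j=p_{\dot\alpha_j}$ for periodic functions $p_\alpha$ ($\alpha\in R$) with $p_{v\alpha}(vy)=p_\alpha(y)$ for $v\in W_0$. Then \textbf{c} is automatic, since any reduced word for $w$ sends $x^y$ to $\prod_{a\in\Pi(w)}p_{\dot a}(y)\,x^{wy}$.

\textbf{(ii)} In the notation of \cite{SSV1}, take $R=\Phi^m$, let $L$ be the weight lattice of $\Phi$, and put $p_{m(\alpha)\alpha}(y)=-k_\alpha g_{-\mathbf B(y,\alpha)}$. Here $g_i$ depends on $i$ modulo $n$ and on the length of $\alpha$, with $g_0=-1$ and $g_ig_{-i}=k_\alpha^{-2}$ for $i\not\equiv0$. This is a multiplier by (i), and we recover \cite[Thm.~3.7]{SSV1}. For \cite[\S5]{SSV1}, let $L$ be the projection to $E$ of the integer vectors with a given coordinate sum; our $q$ is $q^{m^2}$ there. The representations $\pi_{c,\mathfrak t}$ of \cite{SSV2} with $c$ rational and $q^{-c}\mathfrak t$ taking values in $\F$ are also of this form.

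\textbf{(iii)} In type $A$, let $L$ be the projection of the vectors with coordinates in $\frac1m\Z$ and a given coordinate sum. Put $p_{\epsilon_i-\epsilon_j}(y)=\chi(my_i,my_j)$ for a function $\chi$ on $(\Z/m\Z)^2$ with $\chi(a,b)\chi(b,a)=1$ for $a\ne b$. Each $\chi(a,a)$ may be chosen freely in $\{k,-k^{-1}\}$. This is the pattern of signs familiar from the Perk--Schultz $R$-matrices \cite{PS}.
\end{rema}

\subsection{Proof of the criterion}

Write $d=(y,\alpha_j^\vee)$. Then
\begin{equation}\label{nabla}
\nabla_jx^y=-\sum_{1\le i\le d}x^{y-i\alpha_j}\quad(d\ge0),\qquad\nabla_jx^y=\sum_{0\le i<-d}x^{y+i\alpha_j}\quad(d<0).
\end{equation}

\begin{lem}\label{lead}
Let $w=s_{j_1}\cdots s_{j_l}$ be reduced, and suppose that $(y,a^\vee)<0$ for all $a\in\Pi(w)$. Modulo monomials $x^{y'}$ with $\|y'\|<\|y\|$,
\[
T_{j_1}\cdots T_{j_l}x^y\in\st_{j_1}\cdots\st_{j_l}x^y+\sum_{w'<w}\F x^{w'y}.
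\]
\end{lem}

\begin{proof}
By \eqref{nabla}, $T_jx^\beta$ is an $\F$-combination of $x^\beta$, $x^{s_j\beta}$ and monomials of smaller norm. If $(\beta,\alpha_j^\vee)<0$, the term in $x^{s_j\beta}$ is $\st_jx^\beta$. Expand the product. The term in which every factor reflects is $\st_{j_1}\cdots\st_{j_l}x^y$, and the other terms of full norm come from proper subwords.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
For $\mu\in X$ we have
\[
\nabla_jx^{y+\mu}=x^{s_j\mu}\nabla_jx^y+\frac{x^\mu-x^{s_j\mu}}{1-x^{\alpha_j}}\,x^y .
\]
Hence the cross relations are equivalent to \textbf{a}, which we assume from now on.

Let $V$ be the span of the $x^y$ with $y\in L\cap W_0A$. For these exponents $|d|\le1$. If $d=0$, then $T_jx^y=p_j(y)x^y$. If $0<d\le1$, then
\[
T_jx^y=\bigl(p_j(y)-\delta_{d,1}h_j\bigr)x^{s_jy},\qquad T_jx^{s_jy}=p_j(s_j\cdot y)x^y+h_jx^{s_jy},
\]
and $p_j(s_j\cdot y)=p_j(y)$ when $d=1$. So $V$ is stable under $T_j$. Since every class in $L/Q$ meets $W_0A$, the quadratic relation holds on $V$ if and only if \textbf{b} holds. In that case, on $V$,
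\begin{equation}\label{onV}
T_jx^y=\st_jx^y\quad(d=0),\qquad T_jx^y=\st_j^{-1}x^y\quad(0<d\le1).
\end{equation}

Next we show that \textbf{c} is necessary. Let $s_is_j$ have finite order $m$, and let $w$ be the longest element of $\langle s_i,s_j\rangle$. By \textbf{a} it suffices to test the braid relation for $\st_i,\st_j$ on $x^y$ with $(y,\alpha_i^\vee)<0$ and $(y,\alpha_j^\vee)<0$. The vectors $w'y$ with $w'\le w$ are then distinct modulo $\delta$. By Lemma \ref{lead}, the coefficient of $x^{wy}$ in the braid relation for $T_i,T_j$ is the required identity.

Conversely, assume \textbf{a}--\textbf{c}. We first prove the braid relations on $V$. Let $U=T_iT_j\cdots$ and $U'=T_jT_i\cdots$, with $m$ factors each, and let $T_{i'}$ be the last factor of $U'$. Then $T_iU'=UT_{i'}$, $T_i^{-1}U=U'T_{i'}^{-1}$ and $h_{i'}=h_i$. Hence on $V$,
\[
T_i(U-U')=-(U-U')T_{i'}^{-1}.
\]
The same holds with $i$ and $j$ interchanged, so the kernel of $U-U'$ in $V$ is stable under $T_i$ and $T_j$. By \eqref{onV}, $V$ is generated under these two operators by the $x^y\in V$ with $(y,\alpha_i^\vee)\ge0$ and $(y,\alpha_j^\vee)\ge0$. For such $y$, every factor of $U$ and $U'$ acts by \eqref{onV}.

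If both scalar products vanish, each $T$ acts as $\st$, and if both are positive, each $T$ acts as $\st^{-1}$. In either case $Ux^y=U'x^y$ by \textbf{c}. Suppose that $(y,\alpha_i^\vee)=0<(y,\alpha_j^\vee)$. Then the two words give $\mathsf u\,\st_ix^y$ and $\st_{i''}\mathsf u\,x^y$, where $\mathsf u=\cdots\st_i^{-1}\st_j^{-1}$ has $m-1$ factors and $i''\in\{i,j\}$ is the remaining letter. By \textbf{c} we have $\mathsf u\,\st_i^{-1}=\st_{i''}^{-1}\mathsf u$, so the two agree. The last case is symmetric. Thus $V$ is an $H_I$-module.

We conclude as in \cite[\S3.2]{SSV1}. The multiplication map $\HH_{I,X}\otimes_{H_I}V=\K[X]\otimes V\to M$ is surjective. By the cross relations it intertwines the generators. Hence all the relations hold on $M$.
\end{proof}

\section{Metaplectic polynomials}\label{s4}

From now on $I=\{0,\dots,r\}$ and $X=Q$, and $p$ is a multiplier. Let $\bar M$ be the same vector space as $M$, with the action obtained by replacing $k,q,p$ by $k^{-1},q^{-1},p^{-1}$. All objects attached to $\bar M$ carry a bar. The matrices of the $T_j^\vee$ and $\bar T_j^\vee$ in the monomial basis have entries in $\F$.

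For $y\in L$ define a character $\zeta_y$ of $Q$ by
\[
\st_{\tau(\nu)}x^y=\zeta_y^{-\nu}x^y\qquad(\nu\in Q\text{ dominant}).
\]
Then $\zeta_y^\mu\in\F^\times q^{(y,\mu)}$, and $\zeta_{y+\nu}^\mu=q^{(\nu,\mu)}\zeta_y^\mu$ for $\mu,\nu\in Q$. In the situation of Remark \ref{ex}(i),
\[
\zeta_y^\mu=q^{(y,\mu)}\prod_{\alpha\in R^+}p_\alpha(y)^{-(\mu,\alpha^\vee)} .
\]

\subsection{The eigenfunctions}

Let $c\in A\cap L$, and let $w$ be an element of $W_0$ or a dominant translation. Then $0\le(c,a^\vee)\le1$ for all $a\in\Pi(w)$. So each factor of $T_w$ acts by \eqref{onV} in the computation of $T_wx^c$. It follows that
\begin{equation}\label{kappa}
T_vx^c=\kappa_vx^{vc}\qquad(v\in W_0)
\end{equation}
with $\kappa_v=\kappa_v(c)\in\F^\times$, and that $x^c$ has a weight $\xi_c$ with $\xi_c^\beta\in\F^\times q^{\beta(c)}$. It also follows that $\bar\kappa_v=\kappa_v^{-1}$ and $\bar\xi_c=\xi_c^{-1}$.

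For $y\in W\cdot c$ write $w_y=\tau(\mu)v$, and put $\kappa_y:=\kappa_v$ and $\xi_y:=w_y\xi_c$. Then
\begin{equation}\label{qpart}
\xi_y^\beta\in\F^\times q^{\beta(y)} .
\end{equation}
In particular the weights $\xi_y$ ($y\in L$) are distinct.

\begin{prop}\label{eig}
For $y\in L$ there is a unique $E_y\in x^y+\sum_{y'<y}\K x^{y'}$ of weight $\xi_y$. The coefficients of $E_y$ and $\bar E_y$ lie in $\cO$. If $y$ is regular antidominant, then $\xi_y=\zeta_y$.
\end{prop}

\begin{proof}
Let $w_y=s_{j_1}\cdots s_{j_l}$ be reduced. Put $z_n=\xi_c^{a_n}$ with $a_n=s_{j_l}\cdots s_{j_{n+1}}\alpha_{j_n}\in\Pi(w_y)$. Each $z_n$ has positive order in $q$. By \eqref{intertw},
\begin{equation}\label{create}
\cE_y:=\bigl(T^\vee_{j_1}-b_{j_1}(z_1)\bigr)\cdots\bigl(T^\vee_{j_l}-b_{j_l}(z_l)\bigr)x^c
\end{equation}
has weight $\xi_y$. By Lemma \ref{bern} and \eqref{kappa}, $\cE_y$ is $\kappa_yx^y$ plus lower terms. So the $E_y:=\kappa_y^{-1}\cE_y$ form a basis of $M$ with distinct weights. This gives uniqueness, and it shows that $\cE_y$ does not depend on the reduced word. The coefficients lie in $\cO$ because $b_j(z_n)\in\cO$ and
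\begin{equation}\label{barb}
\bar b_j(z_n^{-1})=\frac{h_jz_n}{1-z_n}\in z_n\cO .
\end{equation}

Let $y$ be regular antidominant and $\nu\in Q$ dominant. By triangularity, the coefficient of $x^y$ in $Y^\nu x^y$ is $\xi_y^{-\nu}$. In Lemma \ref{lead} for $w=\tau(\nu)$, an element $w'<w$ contributes to this coefficient only if $w'=\tau(\mu)$ with $\mu\ne\nu$. Then $(\mu,y)>(\nu,y)$ by Lemma \ref{hull}, so the contribution has a different power of $q$. By \eqref{qpart} these contributions cancel, and $\xi_y^{-\nu}=\zeta_y^{-\nu}$.
\end{proof}

For the multipliers of Remark \ref{ex}(ii), the $E_y$ are the metaplectic polynomials of \cite{SSV1,SSV2}, up to a power of the product of the variables in the case of the general linear group.

\subsection{The invariant pairing}

Put
\begin{equation}\label{norm}
\cN_y:=\prod_{a\in\Pi(w_y)}\sn_a(\xi_c^a)=\prod_{a>0,\ a(y)<0}\sn_a(\xi_y^{-a})\ \in\ \cO^\times .
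\end{equation}
The two products agree by \eqref{wy}. Define a bilinear pairing $M\times\bar M\to\K$ by
\[
\langle E_y,\bar E_{y'}\rangle:=\delta_{y,y'}\cN_y .
\]
Since $\kappa_y\bar\kappa_y=1$, the $\cE_y$ and $\bar\cE_y$ pair in the same way. Let $J_0:M\to\bar M$ be the linear map $\cE_y\mapsto\bar\cE_y$. Then $\{f,g\}:=\langle f,J_0g\rangle$ is a symmetric form on $M$, with orthogonal basis $E_y$ and $\{E_y,E_y\}=\kappa_y^{-2}\cN_y$.

\begin{prop}\label{inv}
We have $J_0T_j^\vee=(\bar T_j^\vee)^{-1}J_0$, and $T_j^\vee$ is symmetric for $\{\cdot,\cdot\}$. Moreover, for $0\le j\le r$ and $\mu\in Q$,
\[
\langle T_jf,g\rangle=\langle f,\bar T_j^{-1}g\rangle,\qquad\langle x^\mu f,g\rangle=\langle f,x^{-\mu}g\rangle .
\]
\end{prop}

\begin{proof}
Suppose that $\alpha_j(y)>0$, and put $y'=s_j\cdot y$ and $z=\xi_y^{\alpha_j}$. By \eqref{create}, the quadratic relation and \eqref{bn},
\[
T_j^\vee\cE_y=b_j(z)\cE_y+\cE_{y'},\qquad T_j^\vee\cE_{y'}=\sn_j(z)\cE_y+b_j(z^{-1})\cE_{y'} .
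\]
Since $\bar b_j(z^{\mp1})+h_j=b_j(z^{\pm1})$, the operator $(\bar T_j^\vee)^{-1}=\bar T_j^\vee+h_j$ has the same matrix on $\bar\cE_y,\bar\cE_{y'}$. This matrix is symmetric for the form because $\cN_{y'}=\sn_j(z)\cN_y$.

Suppose that $\alpha_j(y)=0$. Then $s_j\xi_y$ also satisfies \eqref{qpart}, so it differs from all $\xi_{y'}$ with $y'\ne y$. Hence $T_j^\vee\cE_y=\eta\,\cE_y$, where $\eta\in\F$ by the quadratic relation. At $q=\infty$, \eqref{create} reduces to $T^\vee_{w_y}x^c$. We have $T_j^\vee T_{w_y}^\vee=T_{w_y}^\vee T_i^\vee$ with $\alpha_i(c)=0$. So \eqref{kappa} gives $\eta=\kappa_{s_i}$ if $i\ge1$, and $\eta=\kappa_{s_\theta}^{-1}$ if $i=0$. The same argument in $\bar M$ at $q=0$ gives $\bar\eta=\eta^{-1}$. This proves the first two claims.

Thus the adjoint of $T_j^\vee$ for $\langle\cdot,\cdot\rangle$ is $(\bar T_j^\vee)^{-1}$. The adjoint of $Y^\mu$ is $\bar Y^{-\mu}$, since $\bar\xi_y=\xi_y^{-1}$. The remaining claims follow from $T_0=Y^\theta T_{s_\theta}^{-1}$ and from $x^\mu=T^\vee_{\tau(\mu)}$ for antidominant $\mu$.
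\end{proof}

\section{The weight}\label{s5}

\subsection{The orthogonality relations}

We identify a matrix $Z=(Z(y',y))_{y',y\in L}$ with the map $x^y\mapsto\sum_{y'}Z(y',y)x^{y'}$. We call $Z$ \emph{periodic} if it commutes with the $x^\mu$ ($\mu\in Q$). A periodic matrix is a matrix of size $|L/Q|$ whose entries are formal series in $x$. We say that $Z$ is \emph{supported in} $S\subseteq E$ if $Z(y',y)=0$ unless $y'-y\in S$.

Let $\cR$ be the ring of periodic matrices over $\cO$ in which the coefficient of each power of $q$ is supported in a translate of $C$. It contains two groups:
\begin{itemize}
\item $U_+$, the elements supported in $C$ with all diagonal entries $1$;
\item $U_-$, the elements supported in $-C$ with all diagonal entries $1$, which are congruent to $1$ modulo $q^{1/e}$.
\end{itemize}
An element of $U_-$ has bounded support modulo each power of $q$. Rational functions of $x^a$ with $a>0$ are always expanded in powers of $x^a$.

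Put $\epsilon_a(y):=\lfloor(y,a^\vee)\rfloor+1-(y,a^\vee)\in(0,1]$, and define $\varrho_j\in\cR$ by
\begin{equation}\label{rho}
\varrho_jx^y:=\Bigl(1-h_j\,p_j(y)\,\frac{x^{\epsilon_j(y)\alpha_j}}{1-x^{\alpha_j}}\Bigr)x^y .
\end{equation}
Lemma \ref{transp} will show that $\varrho_j\st_j^{-1}=T_j-b_j(x^{\alpha_j})$. Up to a scalar function, this is the Chinta--Gunnells operator $\pi_{\rm loc}(s_j)$ of \cite[\S3.3]{SSV1}.

Fix a regular dominant $\lambda\in Q$ and a reduced word $\tau(\lambda)=s_{j_1}\cdots s_{j_l}$. Extend it by $j_{n+l}=j_n$ for $n\in\Z$. With $\Ad_j(Z):=\st_jZ\st_j^{-1}$, put
\begin{align*}
\beta_n&:=s_{j_1}\cdots s_{j_{n-1}}\alpha_{j_n},&\varrho^{(n)}&:=\Ad_{j_1}\cdots\Ad_{j_{n-1}}(\varrho_{j_n})&&(n\ge1),\\
\beta_n&:=s_{j_0}s_{j_{-1}}\cdots s_{j_{n+1}}\alpha_{j_n},&\varrho^{(n)}&:=\Ad_{j_0}^{-1}\Ad_{j_{-1}}^{-1}\cdots\Ad_{j_{n+1}}^{-1}(\varrho_{j_n})&&(n\le0).
\end{align*}
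By \eqref{Pi}, the $\beta_n$ run once through the positive affine roots, and $\dot\beta_n\in R^+$ exactly when $n\le0$. We have
\begin{equation}\label{rhon}
\varrho^{(n)}x^y=\Bigl(1-h_{\beta_n}u_n(y)\,\frac{x^{\epsilon_{\beta_n}(y)\beta_n}}{1-x^{\beta_n}}\Bigr)x^y,
\end{equation}
where $u_n(y)$ is a product of at most $2|n|+1$ values of the $p_j^{\pm1}$. Hence the products
\[
\Psi_-:=\cdots\varrho^{(3)}\varrho^{(2)}\varrho^{(1)}\in U_-,\qquad\Psi_+:=\varrho^{(0)}\varrho^{(-1)}\varrho^{(-2)}\cdots\in U_+
\]
converge $q$-adically. Finally, let $N\in\cR$ be the diagonal matrix with entries
\begin{equation}\label{N}
N(y):=\prod_{\alpha\in R^+}\ \prod_{i\in\Z,\ i>(y,\alpha^\vee)}\sn_\alpha\bigl(q_\alpha^{\,i}\,\zeta_y^{-\alpha}\bigr).
\end{equation}

Write $\CT$ for the coefficient of $x^0$, and $[f,g]:=\CT(f(x)g(x^{-1}))$.

\begin{thm}\label{main}
For every multiplier $p$, and all $f\in M$ and $g\in\bar M$,
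\[
\langle f,g\rangle=\bigl[\Psi_-^{-1}N\Psi_+^{-1}f,\ g\bigr].
\]
Equivalently, for all $y,y'\in L$,
\[
\CT\Bigl(\bar E_{y'}(x^{-1})\cdot\bigl(\Psi_-^{-1}N\Psi_+^{-1}E_y\bigr)(x)\Bigr)=\delta_{y,y'}\prod_{a>0,\ a(y)<0}\sn_a(\xi_y^{-a}).
\]
The matrices $\Psi_\pm$ do not depend on $\lambda$ or on the reduced word.
\end{thm}

\begin{cor}[Constant term identity]\label{ct}
For every $c\in A\cap L$,
\[
\CT\bigl(x^{-c}\cdot\Psi_-^{-1}N\Psi_+^{-1}x^c\bigr)=1 .
\]
\end{cor}

\begin{rema}
Take $L=Q$ and $p_j=k_j$. Then $\varrho^{(n)}$ is multiplication by the function $(1-k_{\beta_n}^2x^{\beta_n})/(1-x^{\beta_n})$, and Corollary \ref{ct} is the identity of Macdonald and Cherednik \cite{C2},
\[
\CT\prod_{a>0}\frac{1-x^a}{1-k_a^2x^a}=\prod_{\alpha\in R^+}\prod_{i\ge1}\sn_\alpha\bigl(q_\alpha^{\,i}\zeta_0^{-\alpha}\bigr)^{-1},\qquad\zeta_0^{-\alpha}=\prod_{\alpha'\in R^+}k_{\alpha'}^{(\alpha,\alpha'^\vee)} .
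\]
\end{rema}

The proof of Theorem \ref{main} occupies the rest of this section. Define the matrix $\Delta$ by
\[
\Delta(y',y):=\langle x^y,x^{y'}\rangle,
\]
so that $\langle f,g\rangle=[\Delta f,g]$. It is periodic by Proposition \ref{inv}. Its entries lie in $\cO$, because the bases $E_y$ and $\bar E_y$ are unitriangular over $\cO$. We must show that $\Delta=\Psi_-^{-1}N\Psi_+^{-1}$.

\subsection{Triangular factorization}

Call $y\in L$ \emph{deep} if $(y,\alpha^\vee)<-1$ for all $\alpha\in R^+$, and put $\operatorname{dp}(y):=\min_{\alpha\in R^+}(-(y,\alpha))$.

\begin{lem}\label{szego}
Let $y$ be deep and $\nu\in Q$ dominant. Then $\kappa_{y-\nu}=\kappa_y$, and
\[
\bar E_y\equiv x^y\pmod{q^{1/e}},\qquad x^\nu\bar E_{y-\nu}\equiv\bar E_y\pmod{q^{\operatorname{dp}(y)}} .
\]
\end{lem}

\begin{proof}
By \eqref{create} and \eqref{barb}, $\bar\cE_y\equiv\bar T^\vee_{w_y}x^c$ modulo $q^{1/e}$. Write $w_y=\tau(\mu)v$. Then $\mu=y-vc$ is antidominant, so $\bar T^\vee_{w_y}x^c=x^\mu\bar T_vx^c=\bar\kappa_yx^y$ by Lemma \ref{bern}. This is the first congruence.

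Counting roots in \eqref{wy} gives $\ell(w_{y-\nu})=\ell(\tau(-\nu))+\ell(w_y)$. Hence $w_{y-\nu}=\tau(-\nu)w_y$ and $\kappa_{y-\nu}=\kappa_y$. So $\bar E_{y-\nu}$ is obtained from $\bar E_y$ by applying factors $\bar T_j^\vee-\bar b_j(\xi_y^{-a})$ along a reduced word for $\tau(-\nu)$, with $a\in\Pi(\tau(-\nu))$. By \eqref{Pi}, these roots satisfy $a(y)>\operatorname{dp}(y)$. By \eqref{qpart} and \eqref{barb}, the product of the factors is therefore congruent to $\bar T^\vee_{\tau(-\nu)}=x^{-\nu}$ modulo $q^{\operatorname{dp}(y)}$.
\end{proof}

\begin{prop}\label{birk}
There are $\Omega\in U_-$ and $\Xi\in NU_+$ with $\Delta=\Omega^{-1}\Xi$. In particular $\Delta\in\cR$.
\end{prop}

\begin{proof}
By Lemma \ref{szego}, the $q$-adic limit
\begin{equation}\label{Omega}
\sum_{y'}\Omega(y,y')x^{y'}:=\lim_{i\to\infty}x^{i\lambda}\bar E_{y-i\lambda}
\end{equation}
exists. The same lemma shows that $\Omega$ is periodic, is congruent to $1$ modulo $q^{1/e}$, and has bounded support modulo each power of $q$. Its diagonal entries are $1$, and it is supported in $-C$ by Lemma \ref{hull}. So $\Omega\in U_-$.

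Since $\Delta$ has entries in $\cO$, the product $\Xi:=\Omega\Delta$ is defined, and $\Delta=\Omega^{-1}\Xi$. By periodicity,
\[
\Xi(y,y')=\lim_{i\to\infty}\bigl\langle x^{y'-i\lambda},\bar E_{y-i\lambda}\bigr\rangle .
\]
Expand the monomial in the basis of the $E$'s. The pairing vanishes unless $y-i\lambda\le y'-i\lambda$, and for large $i$ this forces $y-y'\in C$ by Lemma \ref{hull}. So $\Xi$ is supported in $C$. For $y=y'$ the pairing is $\cN_{y-i\lambda}$. For large $i$ we have $\xi_{y-i\lambda}=\zeta_{y-i\lambda}$, so \eqref{norm} gives
\[
\cN_{y-i\lambda}=\prod_{\alpha\in R^+}\ \prod_{(y,\alpha^\vee)<n\le i(\lambda,\alpha^\vee)}\sn_\alpha\bigl(q_\alpha^{\,n}\zeta_y^{-\alpha}\bigr).
\]
This tends to $N(y)$.
\end{proof}

\subsection{The difference equations}

Let $B_j\in\cR$ be multiplication by the series $b_j(x^{\alpha_j})$. A superscript $t$ denotes the transpose.

\begin{lem}\label{transp}
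We have $T_j=B_j+\varrho_j\st_j^{-1}$ and $(\bar T_j^{-1})^t=B_j+\st_j^{-1}\varrho_j$.
\end{lem}

\begin{proof}
We drop the index $j$. Index rows and columns by $\beta\in L+\frac1e\Z\delta$ instead of $L$, so that all entries lie in $\F$. Since $x^\delta$ is $q$ in $M$ and $q^{-1}$ in $\bar M$, the transpose is still the usual one.

Define matrices $Z^<$, $Z^=$, $Z^>$ as follows. The entry at $(\beta',\beta)$ is $h$ if $\beta'-\beta\in\Z\alpha$ and $(\beta+\beta',\alpha^\vee)$ is negative, zero or positive, respectively. All other entries are $0$. These matrices are symmetric. From the definitions,
\[
h\nabla=B-Z^=-Z^>,\qquad B+B^t=h+Z^<+Z^=+Z^>,\qquad\bar\st^{\,t}=\st^{-1}.
\]
Since $p$ is constant on $\beta+\Z\alpha$, we have $\varrho=1-\st Z^<$ and $\st Z^<\st^{-1}=Z^>$. Condition \textbf{b} gives $\st-\st^{-1}=Z^=$. Hence
\[
T=\st^{-1}+B-Z^>=B+\varrho\,\st^{-1}.
\]
Finally $\bar T^{-1}=\bar T+h=\bar\st-B+Z^=+Z^>+h$, and its transpose is
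\[
\st^{-1}+B-Z^<=B+\st^{-1}\varrho .\qedhere
\]
\end{proof}

For a reduced word $s_{i_1}\cdots s_{i_n}$ define $G_0=\tilde G_0=1$ and
\[
G_n:=\varrho_{i_n}\Ad_{i_n}^{-1}(G_{n-1}),\qquad\tilde G_n:=\bigl(\Ad_{i_1}\cdots\Ad_{i_{n-1}}(\varrho_{i_n})\bigr)\tilde G_{n-1}.
\]
Because the word is reduced, every factor of $G_n$ and $\tilde G_n$ has the form \eqref{rhon} for a positive root. So all these factors lie in $\cR$.

\begin{lem}\label{qkz}
We have $\tilde G_n\Delta=\Ad_{i_1}\cdots\Ad_{i_n}(\Delta G_n)$.
\end{lem}

\begin{proof}
Proposition \ref{inv} says that $\Delta T_j=(\bar T_j^{-1})^t\Delta$. Insert Lemma \ref{transp}. The resulting products converge since $\Delta\in\cR$, and $\Delta B_j=B_j\Delta$ by periodicity. We obtain
\[
\varrho_j\Delta=\Ad_j(\Delta\varrho_j).
\]
Conjugation by a monomial matrix respects convergent products. So with $\Ad:=\Ad_{i_1}\cdots\Ad_{i_{n-1}}$, induction on $n$ gives
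\[
\tilde G_n\Delta=\Ad\bigl(\varrho_{i_n}\Delta G_{n-1}\bigr)=\Ad\bigl(\Ad_{i_n}(\Delta\varrho_{i_n})\,G_{n-1}\bigr)=\Ad\Ad_{i_n}(\Delta G_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{qkz} to the reduced word $s_{j_1}\cdots s_{j_{il}}$ for $\tau(i\lambda)$. Since $\st_{\tau(\lambda)}$ is diagonal, we get
\[
\bigl(\varrho^{(il)}\cdots\varrho^{(1)}\Delta\bigr)(y',y)=\Bigl(\frac{\zeta_y^{\lambda}}{\zeta_{y'}^{\lambda}}\Bigr)^{i}\,\bigl(\Delta\varrho^{(0)}\cdots\varrho^{(1-il)}\bigr)(y',y).
\]
Both matrices have entries in $\cO$, and the scalar factor lies in $\F^\times q^{-i(\lambda,y'-y)}$. Let $i\to\infty$. It follows that $\Psi_-\Delta$ is supported in the half-space $E_+:=\{u\in E\mid(\lambda,u)\ge0\}$, and that $\Delta\Psi_+$ is supported in $-E_+$. Note that $C\subseteq E_+$ and $C\cap-E_+=\{0\}$.

Now use Proposition \ref{birk}. In the identity
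\[
\Omega\,(\Delta\Psi_+)=\Xi\Psi_+,
\]
the left side is supported in $-E_+$ and the right side lies in $NU_+$. Hence $\Xi\Psi_+=N$. In the identity
\[
(\Psi_-\Delta)\,\Xi^{-1}=\Psi_-\Omega^{-1},
\]
the left side is supported in $E_+$ and the right side lies in $U_-$. Hence $\Psi_-=\Omega$. Therefore $\Delta=\Psi_-^{-1}N\Psi_+^{-1}$. A factorization in $U_-NU_+$ is unique, which gives the last claim.
\end{proof}

\begin{rema}
The equality $\Omega=\Psi_-$ turns \eqref{Omega} into an asymptotic formula for the metaplectic polynomials: $x^{i\lambda}\bar E_{y-i\lambda}$ tends to $\Psi_-^t\,x^y$.
\end{rema}

\section{Torus integrals}\label{s6}

\subsection{Convergence}\label{conv}

Let $\F\subseteq\mathbb C$. Let $\mathbb T$ be the compact torus whose character group is the lattice generated by $L$, with normalized Haar measure $dx$.

In \eqref{rhon}, $|u_n(y)|$ grows at most exponentially in $|n|$, while the order in $q$ of $x^{\epsilon_{\beta_n}(y)\beta_n}$ grows at least linearly. Fix a compact subset of the complexification of $\mathbb T$, and set aside the finitely many factors with $\beta_n\in R^+$. The remaining parts of the products $\Psi_\pm^{\pm1}$, and the products \eqref{N}, then converge uniformly on this set for $q^{1/e}$ in a small disc. They are holomorphic in $q^{1/e}$, and their Taylor series are the formal products.

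The factors set aside are rational and independent of $q$. By \eqref{rho} and \textbf{b}, their inverses have poles only where $x^\alpha=k_\alpha^{\pm2}$. Fix $0<\varepsilon<\min_\alpha|k_\alpha^{\pm2}|$. For small $|q|$, the constant terms in Theorem \ref{main} are therefore integrals over the translate of $\mathbb T$ on which $|x^{\alpha_i}|=\varepsilon$ for $1\le i\le r$.

\subsection{A positive weight}

Let
\[
M^+:=\{f\in M\mid T_if=k_if\ \text{ for }1\le i\le r\}.
\]
This is the space of invariants of the Chinta--Gunnells action $\pi_{\rm loc}$. For $v\in W_0$ put $k_v:=\prod_{\alpha\in\Pi(v)}k_\alpha$. The \emph{symmetric metaplectic polynomials} are
\[
P_y:=\sum_{v\in W_0}k_vT_vE_y\in M^+ .
\]
By the proof of Proposition \ref{inv}, $P_y$ lies in the span of the $E_{y'}$ with $y'\in W_0y$. So $\{P_y,P_{y'}\}=0$ unless $y'\in W_0y$.

Let $D$ be the periodic diagonal matrix with $D(y):=\kappa_{y-i\lambda}^{-2}N(y)$ for large $i$. This is well defined by Lemma \ref{szego}.

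\begin{thm}\label{pos}
Let $\F=\R$ and $0<k_\alpha<1$ for all $\alpha\in R$. There is $q_0>0$ such that the following holds for $0<q<q_0$. The $E_y$ and $\cN_y$ have no pole at $q$, and $D(y)>0$ for all $y$. For all $f,g\in M^+$ with real coefficients, $\Psi_+^{-1}f$ is continuous on $\mathbb T$, and
\begin{equation}\label{int}
\{f,g\}=\frac{\sum_{v\in W_0}k_v^2}{|W_0|}\int_{\mathbb T}\bigl(D\Psi_+^{-1}f\bigr)(x)\ \overline{\bigl(\Psi_+^{-1}g\bigr)(x)}\ dx .
\end{equation}
Thus the polynomials $P_y$, for $y$ in distinct $W_0$-orbits, are orthogonal for the positive definite inner product \eqref{int}.
\end{thm}

In \eqref{int} the bar is complex conjugation. We need two lemmas, which hold over any $\F$. Put $J:=J_0T_{w_0}^{-1}=\bar T_{w_0}J_0$.

\begin{lem}\label{J}
The map $J$ sends $x^y$ to a multiple of $x^{w_0y}$, with a $Q$-periodic coefficient in $\F^\times$. Moreover $J^t\Delta=\Delta^tJ$ and $NJ\st_{w_0}=D$.
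\end{lem}

\begin{proof}
For dominant $\nu\in Q$ we have $w_0\tau(\nu)=\tau(w_0\nu)w_0$, and lengths add on both sides. Hence $\bar T_{w_0}\bar T^\vee_{\tau(\nu)}=x^{w_0\nu}\bar T_{w_0}$. Proposition \ref{inv} gives $J_0x^{-\nu}=(\bar T^\vee_{\tau(\nu)})^{-1}J_0$. It follows that $Jx^\mu=x^{w_0\mu}J$ for all $\mu\in Q$. For $c\in A\cap L$ and $v\in W_0$ we also have
\[
JT_vx^c=\bar T_{w_0}\bar T_{v^{-1}}^{-1}x^c=\bar T_{w_0v}x^c .
\]
The first claim now follows from \eqref{kappa}.

The expression $[\Delta f,Jg]=\{f,T_{w_0}^{-1}g\}$ is symmetric in $f$ and $g$, so $J^t\Delta=\Delta^tJ$.

The matrix $J\st_{w_0}$ is periodic and diagonal. Let $y$ be deep. By Lemma \ref{lead}, its entry at $y$ is the coefficient of $x^y$ in $JT_{w_0}x^y=J_0x^y$. This coefficient is $\kappa_y^{-2}$, because $J_0E_y=\kappa_y^{-2}\bar E_y$.
\end{proof}

Put $\Psi':=J^{-1}\Psi_-^tJ\in U_-$ and
\[
\gamma:=\prod_{\alpha\in R^+}\bigl(k_\alpha-b_\alpha(x^\alpha)\bigr)=k_{w_0}^{-1}\prod_{\alpha\in R^+}\frac{1-k_\alpha^2x^\alpha}{1-x^\alpha}.
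\]

\begin{lem}\label{sym}
For $f\in M^+$ we have $\Psi_+^{-1}f=\gamma^{-1}v_f$, where $v_f:=\st_{w_0}^{-1}\Psi'^{-1}f$.
\end{lem}

\begin{proof}
Let $G,\tilde G\in U_+$ be the matrices of Lemma \ref{qkz} for a reduced word $w_0=s_{i_1}\cdots s_{i_n}$. Put $\Psi'':=G\,\st_{w_0}^{-1}\Psi'\st_{w_0}\in U_+$. By Lemma \ref{J} and Theorem \ref{main},
\[
\Delta\Psi'=(J^t)^{-1}(\Psi_-\Delta)^tJ=(J^t)^{-1}(N\Psi_+^{-1})^tJ,
\]
which is supported in $C$. By Lemma \ref{qkz}, $\Delta\Psi''=\st_{w_0}^{-1}(\tilde G\Delta\Psi')\st_{w_0}$, which is therefore supported in $-C$. Hence so is $\Psi_-\Delta\Psi''=N\Psi_+^{-1}\Psi''$. This forces $\Psi''=\Psi_+$.

By Lemma \ref{transp}, $G\,\st_{w_0}^{-1}=S_{i_n}\cdots S_{i_1}$ as operators with rational coefficients, where $S_i:=T_i-b_i(x^{\alpha_i})$. These operators satisfy $S_ix^\mu=x^{s_i\mu}S_i$, and $S_if=(k_i-b_i(x^{\alpha_i}))f$. So $G\,\st_{w_0}^{-1}f=\gamma f$. Substitute this in $\Psi_+^{-1}=\st_{w_0}^{-1}\Psi'^{-1}\st_{w_0}G^{-1}$.
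\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
We first treat $q$ as a formal variable. Let $\omega$ be the part of $(Dv_f)(x)\,v_g(x^{-1})$ with exponents in $Q$. It is a power series in $q^{1/e}$ with coefficients in $\R[Q]$. We have $J_0g=k_{w_0}Jg$. So for $u\in\R[Q]$, Theorem \ref{main} and Lemmas \ref{J} and \ref{sym} give
\begin{equation}\label{step}
\{uf,g\}=k_{w_0}\bigl[uN\Psi_+^{-1}f,\ J\Psi'^{-1}g\bigr]=k_{w_0}\CT\bigl(u\gamma^{-1}\omega\bigr).
\end{equation}

We claim that $\omega$ is $W_0$-invariant. By the cross relations,
\[
(T_i-k_i)(uf)=\bigl(k_i-b_i(x^{\alpha_i})\bigr)(s_iu-u)f .
\]
This element is orthogonal to $g$, because $T_i$ is symmetric. Let $\gamma_i$ be $\gamma$ with the factor for $\alpha_i$ removed. Then \eqref{step} gives $\CT((s_iu-u)\gamma_i^{-1}\omega)=0$ for all $u$. The series $\gamma_i^{-1}$ is $s_i$-invariant, so $\gamma_i^{-1}(s_i\omega-\omega)=0$. This proves the claim.

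Since $0<k_\alpha<1$, the series $\gamma^{-1}$ converges uniformly on $\mathbb T$. So at each order in $q$, \eqref{step} with $u=1$ is an integral over $\mathbb T$. There $\gamma^{-1}=|\gamma|^{-2}\,w_0\gamma$, and $|\gamma|^{-2}$ is $W_0$-invariant. Average over $W_0$, using Macdonald's identity $\sum_vv\gamma=k_{w_0}^{-1}\sum_vk_v^2$ from \cite{M1}. We obtain
\begin{equation}\label{avg}
\{f,g\}=\frac{\sum_vk_v^2}{|W_0|}\int_{\mathbb T}|\gamma|^{-2}\,(Dv_f)(x)\,v_g(x^{-1})\,dx
\end{equation}
as power series in $q^{1/e}$. The terms with exponents outside $Q$ do not contribute to the integral.

By Subsection \ref{conv}, $D$ and $\Psi'^{-1}$ converge uniformly on $\mathbb T$ for $q^{1/e}$ in a disc that does not depend on $f$ and $g$. Shrink the disc so that $D(y)>0$ for positive $q^{1/e}$ in it. This is possible because $L/Q$ is finite and $N(y)=1$ at $q=0$. Shrink it further so that $|\xi_c^a|<1$ whenever $c\in A\cap L$ and $a(c)>0$. This is possible because $\xi_c^aq^{-a(c)}$ takes only finitely many values. Then the $E_y$ and $\cN_y$ are regular in the disc. Both sides of \eqref{avg} are holomorphic there, and so they are equal. For positive $q^{1/e}$ this is \eqref{int}, by Lemma \ref{sym}.

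Finally, if $\Psi_+^{-1}f=\sum_ya_yx^y$, then the integral for $f=g$ equals $\sum_yD(y)a_y^2$. This is positive for $f\ne0$.
\end{proof}

\subsection{An example in rank one}

Let $R=\{\pm\alpha\}$ and $c=\frac s2\alpha$ with $s\in(0,1)$ rational. Take $L=W\cdot c$ and $p_0=p_1=1$. The weight is a $2\times2$ matrix, with $u_n=1$ for all $n$ and
\[
N(c)=\prod_{i\ge1}\sn(q^{i-s}),\qquad N(-c)=\prod_{i\ge0}\sn(q^{i+s}).
\]
We have $E_c=x^c$ and $E_{-c}=x^{-c}-b(q^s)x^c$. Theorem \ref{main} thus contains the evaluation
\[
\CT\bigl(x^{-c}\cdot\Psi_-^{-1}N\Psi_+^{-1}x^{-c}\bigr)=\frac{k-k^{-1}}{1-q^s}.
\]
The lowest symmetric polynomial is $P_c=x^c+kx^{-c}$, and
\[
\{P_c,P_c\}=(1+k^2)\,\frac{k^2-q^s}{1-q^s}.
\]
This is negative when $k^2<q^s<1$. So Theorem \ref{pos} cannot hold for all $0<q<1$, although the corresponding statement for Macdonald polynomials does.

\end{document}
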